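\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label={(\arabic*)}}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\F{\mathbf{F}}
\def\Z{\mathbf{Z}}
\def\N{\mathbf{N}}
\def\cH{\mathcal{H}}
\def\cT{\mathcal{T}}
\def\cP{\mathcal{P}}
\def\cD{\mathcal{D}}
\newcommand\supp{\operatorname{supp}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\gen[1]{\left\langle#1\right\rangle}
\newcommand\ceil[1]{\left\lceil#1\right\rceil}

\begin{document}

\title{Forcible collections of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A collection of finite groups is \emph{forcible} if there is a finite group all of whose finite covers contain a member of the collection.
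Eberhard, Guralnick, Schildkraut and Tracey classified the forcible groups and asked whether every finite forcible collection contains one.
We show that the answer is no, even for pairs, and we classify the forcible pairs of groups of odd order.
We also prove that forcibility of finite collections is undecidable, already for $p$-groups of exponent dividing $p^5$, where $p$ is any fixed prime.
\end{abstract}

\maketitle

\section{Introduction}

Given a list of finite groups, can one prescribe a quotient in such a way that every finite group with that quotient contains a group from the list?
The basic positive result is due to Thompson \cite[III.12.3]{Hup} and Mann \cite{Mann}; we quote it in the form that follows from \cite[Theorem~1.1]{EGST}.

\begin{theorem}[Thompson--Mann]\label{thm:TM}
A finite $p$-group that maps onto $C_p^{2n^2}$ has an elementary abelian normal subgroup of rank at least $n$.
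\end{theorem}

\begin{definition}[\cite{EGST}]
A \emph{cover} of a finite group $G$ is a finite group with an epimorphism to $G$.
The group $G$ \emph{forces} a collection $\cH$ of finite groups if every cover of $G$ has a subgroup isomorphic to a member of $\cH$.
A collection is \emph{forcible} if it is forced by some finite group, and a group $H$ is \emph{forcible} if $\{H\}$ is.
\end{definition}

Lists with one entry were recently settled by Eberhard, Guralnick, Schildkraut and Tracey \cite[Theorem~1.3]{EGST}, in answer to a question from \cite{Sch}.

\begin{theorem}[\cite{EGST}]\label{thm:EGST}
The forcible groups are the finite abelian groups that do not contain $C_{p^2}\times C_{p^2}$ for any prime $p$.
\end{theorem}

They asked whether a finite forcible collection must have a forcible member.
Our first result shows that it need not, and extends Theorem~\ref{thm:EGST} to pairs.

\begin{theorem}\label{thm:pairs}
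Let $A$ and $X$ be finite groups, neither of which is forcible.
If $\{A,X\}$ is forcible then, after possibly interchanging $A$ and $X$, there is a prime $p$ such that
\begin{enumerate}
\item $A=A_p\times A'$ and $X=X_p\times X'$, where $A_p$ and $X_p$ are $p$-groups and $A'$ and $X'$ are forcible $p'$-groups,
\item $A_p$ is abelian, and its two largest cyclic factors have orders $p^a\ge p^b\ge p^2$, and
\item $X_p=W\rtimes\gen x$ is nonabelian, where $W$ is elementary abelian and $|C_{\gen x}(W)|\ge p^{a+b-2}$.
\end{enumerate}
Conversely, if these conditions hold for an odd prime $p$, then $\{A,X\}$ is forcible.
\end{theorem}

In particular this determines all forcible pairs of groups of odd order.
For example, with nontrivial actions in both semidirect products, $\{C_9^2,\ C_3^2\rtimes C_{27}\}$ is forcible, while $\{C_9^2,\ C_3^2\rtimes C_9\}$ is not.
The proof shows that the first pair is forced by the square of the dihedral group of order $2\cdot3^5$.
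The converse in Theorem~\ref{thm:pairs} is false for $p=2$ (Theorem~\ref{thm:two}).

One would like a similar classification of all finite collections.
Our second result shows that there is no effective one.

\begin{theorem}\label{thm:undecidable}
Let $p$ be any prime.
There is no algorithm which, given the multiplication tables of finitely many groups of exponent dividing $p^5$, decides whether they form a forcible collection.
Moreover, for forcible collections of this kind, the least order of a forcing group is not bounded by any computable function of the largest order of a member.
\end{theorem}

Since one can decide whether a finite collection has a forcible member, it follows that the question of \cite{EGST} has a negative answer among $2$-groups too.

We leave two questions open.
Which pairs satisfying (1)--(3) with $p=2$ are forcible?
Is there an $r$ such that forcibility is undecidable for collections with at most $r$ members?

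\section{Covers from free presentations}\label{sec:covers}

Commutators are left-normed, and $\gamma_i$ denotes the lower central series.
A cover $U\to G$ is \emph{Frattini} if no proper subgroup of $U$ maps onto $G$, or equivalently if the kernel lies in $\Phi(U)$.
Every cover contains a Frattini cover, and composites of Frattini covers are Frattini.
In a Frattini cover, the preimage of a nilpotent normal subgroup is nilpotent \cite[III.3.5]{Hup}.

Fix a prime $p$ and write a finite group $G$ as $F/R$, with $F$ free of finite rank.
Let $R_1=R$ and $R_{i+1}=[R_i,R]R_i^p$, and put
\[
E=R/R_2,\qquad U_l=F/R_{l+1}\quad(l\ge1).
\]
The following property of $U_1$ goes back to Gasch\"utz \cite{Gas}.

\begin{lemma}\label{lem:lift}
Let $H\le U_1$ have image $\overline H$ in $G$, and let $Q\to\overline H$ be a Frattini cover whose kernel is an elementary abelian $p$-group.
Then $H\to\overline H$ factors through an epimorphism $H\to Q$.
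In particular, if $x\in F\setminus R$ and $x^p\in R$, then $x^p\notin R_2$.
\end{lemma}

\begin{proof}
The preimage of $\overline H$ in $F$ is free, so its map to $\overline H$ lifts to $Q$.
The lift kills $R_2$, so it defines a map $H\to Q$, which is onto because the cover is Frattini.
For the last assertion take $H=\gen{xR_2}$ and $Q=C_{p^2}$.
\end{proof}

We need the standard description of the factors $R_i/R_{i+1}$; see \cite{BK} or \cite[Section~3]{HM}.
Let $T(E)$ be the tensor algebra of $E$, regarded as a free associative algebra over $\F_p$.
There are $\Aut(R)$-equivariant homomorphisms $\lambda_i:R_i\to (T(E),+)$ with kernel $R_{i+1}$ such that $\lambda_1$ is the natural map and, for $x\in R_i$ and $y\in R_j$,
\begin{equation}\label{eq:lambda}
\begin{aligned}
\lambda_{i+j}([x,y])&=\lambda_i(x)\lambda_j(y)-\lambda_j(y)\lambda_i(x),\\
\lambda_{i+1}(x^p)&=\begin{cases}\lambda_1(x)+\lambda_1(x)^2&\text{if $p=2$ and $i=1$,}\\ \lambda_i(x)&\text{otherwise.}\end{cases}
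\end{aligned}
\end{equation}
For $i\ge2$ the image of $\lambda_i$ lies in the space $\Lambda$ spanned by the homogeneous Lie elements of degree at least $2$ together with the elements $v$ (if $p$ is odd) or $v+v^2$ (if $p=2$), for $v\in E$.

\begin{lemma}\label{lem:commute}
Any two commuting elements of $\Lambda$ are linearly dependent.
\end{lemma}

\begin{proof}
Fix an ordered basis of $E$.
The \emph{leading word} of a nonzero element of $T(E)$ is the lexicographically least of the longest words occurring in it.
Leading words multiply.
The leading word of a nonzero Lie element is a Lyndon word \cite[Theorem~5.1]{Reu}, and so is not a proper power.
If $p=2$, the leading word of a nonzero element of $\Lambda$ is either a Lyndon word of length at least $2$ or the square of a letter.
Commuting words are powers of a common word, so for every $p$ two commuting nonzero elements $\xi,\eta\in\Lambda$ have the same leading word.
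Choose $c\in\F_p$ so that this word does not occur in $\eta-c\xi$.
As $\eta-c\xi$ also commutes with $\xi$, it is zero.
\end{proof}

\begin{theorem}\label{thm:covers}
The cover $U_l\to G$ has the following properties.
\begin{enumerate}
\item For $0\le i\le l$, the elements of order dividing $p^i$ are exactly those of $R_{l+1-i}/R_{l+1}$.
\item Every element of order dividing $p^l$ commutes with every element of order $p$.
\item If $a,b\ge2$ and $a+b-2\ge l$, then $U_l$ does not contain $C_{p^a}\times C_{p^b}$.
\end{enumerate}
\end{theorem}

The group $U_1$ plays the same role as the cover in \cite[Theorem~2.1]{EGST}.

\begin{proof}
By \eqref{eq:lambda}, if $x\in R_i\setminus R_{i+1}$ then $x^p\in R_{i+1}\setminus R_{i+2}$.
Together with Lemma~\ref{lem:lift} this gives (1).
Since $[R_l,R]\le R_{l+1}$, (2) follows.

For (3), first let $l=1$.
By (1), a copy of $C_{p^2}^2$ would have image $C_p^2$ in $G$.
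By Lemma~\ref{lem:lift} it would map onto a nonabelian group of order $p^3$, which is absurd.

Now let $l\ge2$.
Decreasing $a$ and $b$, we may assume $a+b=l+2$, so that $a,b\le l$.
Suppose $x,y\in F$ have commuting images of orders $p^a$ and $p^b$ in $U_l$.
By (1), $x\in R_i$ and $y\in R_j$, where $i=l+1-a$ and $j=l+1-b$.
Since $i+j=l$ and $[x,y]\in R_{l+1}$, the elements $\lambda_i(x)$ and $\lambda_j(y)$ commute.
The nonzero elements $\lambda_l(x^{p^{a-1}})$ and $\lambda_l(y^{p^{b-1}})$ of $\Lambda$ are polynomials in $\lambda_i(x)$ and $\lambda_j(y)$ respectively, so they commute too.
By Lemma~\ref{lem:commute} they are proportional.
Hence the images of $\gen x$ and $\gen y$ intersect nontrivially.
\end{proof}

\section{Forcible pairs}

To produce subgroups we study the centralizer of a maximal elementary abelian normal subgroup, as in Thompson's proof of Theorem~\ref{thm:TM}.

\begin{lemma}\label{lem:central}
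Let $p$ be odd, let $V$ be a maximal elementary abelian normal subgroup of a finite $p$-group $P$, and let $C=C_P(V)$.
Put $Z_i=\{z\in C:z^{p^i}=1\}$.
Then $Z_i\trianglelefteq P$, $Z_1=V$, and for $i\ge1$:
\begin{enumerate}
\item $z\mapsto z^{p^{i-1}}$ induces an embedding of $P$-modules $Z_i/Z_{i-1}\to V$;
\item if $z,w\in C$ and $[z,w]\in Z_i$, then $[z,w^p]\in Z_{i-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Alperin's theorem \cite[III.12.1]{Hup} gives $Z_1=V$, so the elements of order $p$ in $C$ are central in $C$.
By the Blackburn--Buckley--Thompson theorem (see \cite[Theorem~B]{GW} and the discussion preceding it), the $Z_i$ are then subgroups and $[Z_i,C]\le Z_{i-1}$.
This gives (2).
Also $Z_{i+1}/Z_{i-1}$ has class at most $2$, and its derived subgroup has exponent dividing $p$.
As $p$ is odd, taking $p$th powers embeds $Z_{i+1}/Z_i$ in $Z_i/Z_{i-1}$, and (1) follows.
\end{proof}

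\begin{theorem}\label{thm:dichotomy}
Let $p$ be odd, let $a\ge b\ge2$ and $d,n,t\ge1$, and put
\[
l=a+b-2,\qquad e=\ceil{\log_pd},\qquad s=t+\ceil{\log_p(n+p^e)}.
\]
Let $\gen{\sigma_1,\dots,\sigma_d}\cong C_2^d$ act on a finite $p$-group $P$.
Suppose that $P$ has an equivariant epimorphism to $C_{p^{s+l}}^d$, where $\sigma_i$ inverts the $i$th factor and centralizes the others.
Then $P$ contains
\[
C_{p^a}\times C_{p^b}^{d-1}\qquad\text{or}\qquad(\F_pC_{p^t})^n\rtimes C_{p^{t+l}},
\]
where $C_{p^{t+l}}$ acts through its quotient $C_{p^t}$.
\end{theorem}

\begin{proof}
Assume that $P$ does not contain the second group.
Take $V$, $C$ and $Z_i$ as in Lemma~\ref{lem:central}, and let $\mathcal X$ be the set of elements of $P$ of order $p^{s+l}$.
We first claim that
\begin{equation}\label{eq:jordan}
V(x-1)^{p^s-p^e}=0\qquad(x\in\mathcal X).
\end{equation}
Let $q=p^{s-t}\ge n+p^e$.
If \eqref{eq:jordan} fails, then $V$ has a cyclic $\gen x$-submodule of dimension $p^s-q+n+1$, generated by $v$ say.
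The element $y=x^q$ has order $p^{t+l}$, and $y-1=(x-1)^q$ on $V$.
Hence the vectors $v(x-1)^i$ with $0\le i\le n$ generate a direct sum of $n+1$ Jordan blocks of size $p^t$ for $y$.
This sum meets $\gen y$ in a group of order at most $p$, so some $n$ of the blocks have a sum meeting $\gen y$ trivially.
With $y$ they generate the excluded group, proving \eqref{eq:jordan}.

In particular $x^{p^s}\in C$ for $x\in\mathcal X$.
As $l\ge b$, the normal subgroup
\[
Y=\gen{x^{p^{s+l-b}}:x\in\mathcal X}
\]
of $P$ is contained in $Z_b$.
Put $Y_0=Y\cap Z_{b-1}$.
We claim that $|Y:Y_0|\ge p^d$.
By coprime action there is $g_i\in P$, fixed by every $\sigma_j$ with $j\ne i$, which maps to a generator of the $i$th factor.
The element $g_i^{-1}g_i^{\sigma_i}$ has order at least $p^{s+l}$, so it has a power $x_i\in\mathcal X$.
This power is inverted by $\sigma_i$ and fixed by the other $\sigma_j$.
The elements $x_i^{p^{s+l-1}}\in V$ are therefore eigenvectors for distinct characters of $C_2^d$, so they are linearly independent.
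The claim follows from Lemma~\ref{lem:central}(1).

Choose $B\trianglelefteq P$ with $Y_0\le B\le Y$ and $|B:Y_0|=p^d$.
Let $z\in B$ and $x\in\mathcal X$.
Since $p^e\ge d$, the element $h=x^{p^e}$ centralizes $B/Y_0$, so $v=[z,h]\in Z_{b-1}$.
With $k=p^{s-e}$ we have
\[
[z,x^{p^s}]=[z,h^k]=v\,v^h\cdots v^{h^{k-1}}.
\]
In the module $Z_{b-1}/Z_{b-2}$ this is $v(h-1)^{k-1}=v(x-1)^{p^s-p^e}$, which vanishes by \eqref{eq:jordan} and Lemma~\ref{lem:central}(1).
Thus $[z,x^{p^s}]\in Z_{b-2}$.
Applying Lemma~\ref{lem:central}(2) a total of $b-2$ times, we find that $z$ commutes with $x^{p^{s+b-2}}$, an element of order $p^a$.

Since $a\ge b$, the generators of $Y$ are powers of these elements.
Hence $B$ is central in $Y$, and so abelian.
It has exponent $p^b$ and $|B:B\cap Z_{b-1}|=p^d$, so it contains $C_{p^b}^d$.
Finally, for any $x\in\mathcal X$, the group $\langle B,x^{p^{s+b-2}}\rangle$ is abelian of exponent $p^a$ and contains $C_{p^b}^d$.
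It therefore contains $C_{p^a}\times C_{p^b}^{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
\emph{(necessity)}
Let $G_0$ force $\{A,X\}$.
By \cite[Corollary~2.3]{EGST} there is a Frattini cover $G_1\to G_0$ whose kernel is abelian and contains every element of order dividing $|A||X|$.
So one of the two groups, say $A$, is abelian.
By Theorem~\ref{thm:EGST}, $A$ contains $C_{p^2}^2$ for some prime $p$.
Define $a$ and $b$ as in (2).
Let $G$ be any cover of $G_0$, and form the covers $U_l$ of $G$ for $1\le l\le a+b-2$.
None of them contains $A$, by Theorem~\ref{thm:covers}(3).
Hence $X$ embeds in every subgroup of $U_l$ that maps onto $G$.

Take $G=G_1$ and a Frattini cover $U\le U_1$ of $G_1$.
A copy of $X$ in $U$ lies in the kernel of the Frattini cover $U\to G_0$, so $X$ is nilpotent.
Suppose that a Sylow $q$-subgroup $X_q$ with $q\ne p$ is not forcible, and take instead for $G$ a cover of $G_0$ not containing $X_q$.
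The kernel of $U_1\to G$ is a $p$-group, so $U_1$ does not contain $X_q$ either, a contradiction.
Thus $X_q$ is forcible for all $q\ne p$, and $X_p$ is not forcible, by Theorem~\ref{thm:EGST}.
If $A$ contained $C_{q^2}^2$ for some $q\ne p$, the same argument would show that $X_p$ is forcible.
This proves (1) and (2).

Return to $G=G_1$ and regard $X_p$ as a subgroup of $U_1$.
It does not contain $C_{p^2}^2$ and is not forcible, so it is nonabelian.
Its image $\overline X$ in $G_1$ is abelian by the choice of $G_1$.
Suppose $\overline X$ contains $C_p^2$, and let $H\le X_p$ be the preimage of this subgroup.
Let $Q$ be the subgroup of $\F_p[\gen{\alpha,\beta}]\rtimes\gen{\alpha,\beta}$, where $\gen{\alpha,\beta}=C_p^2$, generated by $f\alpha$ and $\beta$, with $f$ a free generator of the module.
Then $Q$ is a Frattini cover of $C_p^2$ with elementary abelian kernel, and $[f\alpha,\beta,f\alpha]=f(\beta-1)\alpha(\alpha-1)\ne0$.
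By Lemma~\ref{lem:lift}, $H$ has class at least $3$.
But $H$ has exponent dividing $p^2$ and embeds in $U_2$.
By Theorem~\ref{thm:covers}(1) it embeds in $R/R_3$, which has class at most $2$, a contradiction.

Hence $\overline X$ is cyclic, of order $p^{m-1}>1$ say.
By Lemma~\ref{lem:lift} there is an epimorphism $X_p\to C_{p^m}$ whose kernel $W$ lies in $R/R_2$.
It splits because $X_p$ has exponent dividing $p^m$, so $X_p=W\rtimes\gen x$.
Finally $X_p$ embeds in $U_l$ for $l=a+b-2$.
By Theorem~\ref{thm:covers}(2), the elements of $\gen x$ of order dividing $p^l$ centralize $W$.
As $X_p$ is nonabelian, $m>l$, and (3) follows.

\emph{(sufficiency)}
Suppose (1)--(3) hold with $p$ odd.
Let $l=a+b-2$, let $x$ have order $p^{t+l}$, and let $d$ be the rank of $A_p$.
Then $t\ge1$ and $W$ is an $\F_pC_{p^t}$-module, so $W$ embeds in a free module, of rank $n$ say.
Thus $A_p$ and $X_p$ embed in the first and second group of Theorem~\ref{thm:dichotomy} respectively.
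Take $s$ from that theorem, and let $D$ be dihedral of order $2p^{s+l}$.
The proof of \cite[Theorem~1.3]{EGST} shows that a forcible $p'$-group is forced by an abelian $p'$-group.
So there is an abelian $p'$-group $G'$ that forces both $A'$ and $X'$.

Let $U$ be a cover of $D^d\times G'$, which we may take to be Frattini.
The preimage $K$ of $C_{p^{s+l}}^d\times G'$ is nilpotent, so $K=P\times K'$ with $P$ a $p$-group and $K'$ a $p'$-group.
The group $K'$ covers $G'$, so it contains $A'$ and $X'$.
If $\Gamma$ is a Sylow $2$-subgroup of $U$, then $\Gamma\cap K\le K'$ centralizes $P$.
Hence $\Gamma/(\Gamma\cap K)\cong C_2^d$ acts on $P$ as in Theorem~\ref{thm:dichotomy}.
So $P$ contains $A_p$ or $X_p$, and $K$ contains $A$ or $X$.
\end{proof}

For $p=2$ the converse fails because of the following construction.

\begin{lemma}\label{lem:spin}
In the notation of Section~\ref{sec:covers} with $p=2$, there is an $F$-invariant homomorphism $\phi:R_2\to\F_2$ such that $\phi(x^4)=1$ whenever $x\in F\setminus R$ and $x^2\in R$.
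\end{lemma}

\begin{proof}
Identify $F$ with the fundamental group of a disc with holes in the plane.
Let $\Sigma$ be the covering surface corresponding to $R$, with the framing pulled back from the plane.
By Johnson \cite{Joh}, there is a quadratic form $q$ on $H_1(\Sigma,\F_2)=E$ which takes the value $k+w$ on a disjoint union of $k$ oriented simple closed curves of total winding number $w$.
It is invariant under deck transformations.
The oriented smoothing of a crossing changes the number of components by one, and preserves $w$ and the homology class.
So on a generic immersed closed curve with $c$ double points, $q$ takes the value $1+w+c$.

Represent $x$ by a generic immersed loop.
Then $x^2$ is represented in $\Sigma$ by a connected double cover of that loop, which is preserved by a fixed-point-free deck involution.
For this curve $w$ and $c$ are even, so $q(x^2)=1$.

Now $q$ is the squaring map of a central extension of $E$ by $\F_2$.
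Lift $R\to E$ to this extension and restrict to $R_2$.
We obtain $\phi:R_2\to\F_2$ with $\phi(y^2)=q(y)$ for $y\in R$.
It is $F$-invariant because these squares generate $R_2$.
\end{proof}

\begin{theorem}\label{thm:two}
Let $X=C_2^3\rtimes C_{16}$, where a generator of $C_{16}$ acts with order $4$.
Then $\{C_4^3,X\}$ satisfies conditions \emph{(1)--(3)} of Theorem~\ref{thm:pairs}, but is not forcible.
\end{theorem}

\begin{proof}
The conditions are clear.
Given $G=F/R$, put $S=R_2$ and apply Section~\ref{sec:covers} to $F/S$.
Let $\phi':S_3\to\F_2$ be the degree-one component of $\lambda_3$ followed by the map $S/S_2\to\F_2$ induced by $\phi$.
Then $\phi'$ is $F$-invariant and vanishes on $[S_2,S]$, and $\phi'(y^4)=\phi(y)$ for $y\in S$.
Let $N=\ker\phi'$ and $U=F/N$.

Since $|S_3:N|\le2$ and $F/S_3$ does not contain $C_4^2$, the group $U$ does not contain $C_4^3$.
The involutions of $U$ lie in $S_2/N$, so they are centralized by $S$.
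Suppose $x\in F$ has order $16$ modulo $N$ and $x^2\notin S$.
By Lemma~\ref{lem:lift} and Theorem~\ref{thm:covers}(1), the order of $x$ modulo $S_3$ is four times its order modulo $S$.
So $x$ has order $4$ modulo $S=R_2$, which implies $x\notin R$ and $x^2\in R$.
But then $\phi'(x^{16})=\phi(x^4)=1$, a contradiction.
Thus the square of every element of order $16$ in $U$ centralizes every involution, and $U$ does not contain $X$.
\end{proof}

\section{Undecidability results}

Fix a prime $p$.
A \emph{tile system} $\cT$ consists of a finite set $T$, an element $t_0\in T$, and relations $\Delta_2,\Delta_3\subseteq T\times T$; the indices will correspond to tensor degrees.
A \emph{tiling} of $\N^2$, or of a square $\{0,\dots,n\}^2$, is a map $\tau$ from that set to $T$ such that $\tau(0,0)=t_0$ and, wherever defined,
\[
(\tau(a,b),\tau(a+1,b))\in\Delta_2,\qquad(\tau(a,b),\tau(a,b+1))\in\Delta_3.
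\]
By K\"onig's lemma, $\cT$ tiles $\N^2$ if and only if it tiles every square.
By Berger's theorem \cite{Ber}, this property is undecidable.

We translate $\cT$ into conditions on a group $L$ of exponent dividing $p^5$.
Call a tuple $(x_1,\dots,x_r)$ in $L$ \emph{independent} if $x_1^{a_1}\cdots x_r^{a_r}$ has order $p^5$ for all nonzero $(a_i)\in\{0,\dots,p-1\}^r$.
A \emph{colour} is an element of $\Z/5\times\Z/5\times T$.
Identify the colours with $1,\dots,k$ in such a way that $(0,0,t_0)$ is $1$.
Given a tuple $\mathbf s=(s_1,\dots,s_{k+4})$ and $g\in L$, put
\begin{align*}
u_i&=[s_1,\dots,s_{i+4}]&&(0\le i\le k),\\
\omega_i(g)&=[u_0,u_i,u_i^g,\dots,u_i^{g^{p-1}}]&&(1\le i\le k).
\end{align*}
Define the colour $\chi(g)=(\chi_2(g),\chi_3(g),\chi_T(g))$ to be the least $i$ with $\omega_i(g)=1$, or $k$ if there is none.
Write
\[
g*_2(x,y)=[x,y]^p\,g,\qquad g*_3(x,y)=g\,[x,y,y],
\]
and say that $(x,y)$ is \emph{$j$-fresh} for $g$ if $\chi_j(g*_j(x,y))=\chi_j(g)+2$.
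The conditions are as follows.
The last three are required for all independent $\mathbf s$, all $g\in L_0$ and $x,y,z,w\in L$, and all $i,j\in\{2,3\}$.
\begin{enumerate}[label=(C\arabic*)]
\item The elements of order dividing $p^4$ form a subgroup of derived length at most $4$.
\item The elements of order dividing $p^3$ form a subgroup $L_0$, which contains all $[x,y]^p$ and $[x,y,y]$.
\item $\chi(1)=(0,0,t_0)$, and every independent pair is $j$-fresh for $1$.
\item If $(zx^\alpha y^\beta,wx^\gamma y^\delta)$ is $j$-fresh for $g$ for all $0\le\alpha,\beta,\gamma,\delta<p$, then $(z,w)$ is $j$-fresh for $g*_i(x,y)$.
\item If $(x,y)$ is $j$-fresh for $g$, then $(\chi_T(g),\chi_T(g*_j(x,y)))\in\Delta_j$.
\end{enumerate}
These conditions pass to subgroups, and any failure is witnessed by at most $k+9$ elements.
Let $\cH_\cT$ consist of the groups, up to isomorphism, that have at most $k+9$ generators, exponent dividing $p^5$ and derived length at most $5$, and that fail one of the conditions.
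Schreier's formula gives a computable bound on their orders.
So $\cH_\cT$ is a finite collection of finite groups, computable from $\cT$.

\begin{theorem}\label{thm:notile}
If $\cT$ does not tile $\{0,\dots,n\}^2$, then $C_{p^5}^{2m^2}$ forces $\cH_\cT$, where $m=\max(k+4,4n)$.
\end{theorem}

\begin{proof}
Suppose some cover $U$ contains no member of $\cH_\cT$.
Passing to a Sylow subgroup, assume that $U$ is a $p$-group.
Let $K$ be maximal among the normal subgroups of $U$ of exponent dividing $p^4$ and derived length at most $4$.
Then $U/K$ maps onto $C_p^{2m^2}$.
By Theorem~\ref{thm:TM} it has an elementary abelian normal subgroup $L/K$ of rank at least $m$.
The group $L$ has exponent dividing $p^5$ and derived length at most $5$, so it satisfies (C1)--(C5).
By (C1) and maximality, $K$ is the set of elements of $L$ of order dividing $p^4$.
Hence a tuple in $L$ is independent exactly when it is linearly independent in $L/K$.

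Fix an independent $\mathbf s$, and choose an independent $4n$-tuple of elements $x_a,y_a,x'_a,y'_a$ ($1\le a\le n$).
For $0\le a,b\le n$ put
\[
g_{a,b}=[x_a,y_a]^p\cdots[x_1,y_1]^p\,[x'_1,y'_1,y'_1]\cdots[x'_b,y'_b,y'_b]\in L_0,
\]
and let $E_{a,b}\le L/K$ be the span of the $2a+2b$ elements appearing here.
Then
\[
g_{a+1,b}=g_{a,b}*_2(x_{a+1},y_{a+1}),\qquad g_{a,b+1}=g_{a,b}*_3(x'_{b+1},y'_{b+1}).
\]
By induction on $a+b$, every pair that is linearly independent modulo $E_{a,b}$ is $2$-fresh and $3$-fresh for $g_{a,b}$: the base case is (C3) and the step is (C4).
Now (C3) and (C5) show that $\tau(a,b)=\chi_T(g_{a,b})$ tiles the square, a contradiction.
\end{proof}

For the other direction we need a word that detects an arbitrary set of directions in a vector space.
The cancellation in the next proof is modelled on constructions of infinitely based varieties of groups; see Bryant \cite{Bry}, and Kleiman \cite{Kle} for undecidability results about varieties.

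\begin{lemma}\label{lem:gadget}
Let $Z$ be a finite $\F_p$-vector space, and let $\cD\subseteq Z\setminus\{0\}$ be nonempty and closed under nonzero scalars.
There is a finite group $Q$ of exponent dividing $p^3$ and derived length at most $3$, with an epimorphism $(\pi,\epsilon,\epsilon'):Q\to Z\times\F_p\times\F_p$, such that
\begin{enumerate}
\item every linear automorphism of $Z$ preserving $\cD$ lifts to an automorphism of $Q$ preserving $\epsilon$ and $\epsilon'$, and
\item for $v,u\in\ker\pi$ with $\epsilon'(u)=0$ and $g\in Q$, we have
\[
[v,u,u^g,\dots,u^{g^{p-1}}]\ne1\iff\epsilon'(v)\epsilon(u)\ne0\ \text{ and }\ \pi(g)\in\cD.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the space of functions $Z\to\F_p$, on which $Z$ acts by translation.
Let $\cP_j$ be the space of polynomial functions of degree at most $j$ on $M$.
Define a $Z$-invariant function of degree exactly $p$ by
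\[
\psi(m)=\sum_\ell\prod_{\alpha\in\ell}m(\alpha),
\]
where $\ell$ runs over the affine lines of $Z$ with direction in $\cD$.
The group $M\rtimes Z$ acts affinely on $M$.
It therefore acts on $\cP=\F_p\psi\oplus\cP_{p-1}$, and trivially on $\cP/\cP_{p-1}$.
Put $Q=\cP\rtimes(M\rtimes Z)$.
Let $\pi$ be the projection to $Z$, let $\epsilon$ be the sum of the values of the $M$-component, and let $\epsilon'$ be the coefficient of $\psi$.
All assertions except (2) are clear.

For $m\in M$ and $h\in\cP$, the commutator $[h,m]$ is the finite difference $\partial_mh=h(\cdot+m)-h$.
Let $m_i$ be the $M$-component of $u^{g^i}$.
It is the translate of $m_0$ by $i\zeta$, where $\zeta=\pm\pi(g)$ with a fixed sign.
The group $(\cP\rtimes M)/\cP_{p-2}$ has class $2$, and $\cP_{p-1}/\cP_{p-2}$ is central in it.
Hence $[v,u]\equiv\epsilon'(v)\,\partial_{m_0}\psi$ modulo $\cP_{p-2}$.
The remaining $p-1$ differences annihilate $\cP_{p-2}$, so the commutator in (2) is the constant function
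\[
\epsilon'(v)\,\partial_{m_0}\cdots\partial_{m_{p-1}}\psi=\epsilon'(v)\sum_{(\beta_i)}m_0(\beta_0)\cdots m_0(\beta_{p-1}).
\]
Here the sum is over the $(\beta_i)\in Z^p$ for which $\{\beta_i+i\zeta:0\le i<p\}$ is a line with direction in $\cD$.
A cyclic shift of $(\beta_i)$ translates this line and does not change the summand.
So modulo $p$ only the constant tuples contribute.
They occur if and only if $\zeta\in\cD$, and then they contribute $\sum_\beta m_0(\beta)^p=\epsilon(u)$.
\end{proof}

\begin{theorem}\label{thm:tile}
If $\cT$ tiles $\{0,\dots,|G|^2\}^2$, then $G$ does not force $\cH_\cT$.
\end{theorem}

\begin{proof}
Let $\tau$ be the tiling.
Use the notation of Section~\ref{sec:covers} with $F$ of rank $|G|$, so that $\dim E\le|G|^2$.

\emph{Colours.}
Let $Z=E^{\otimes2}\oplus E^{\otimes3}$, and let $\theta=(\theta_2,\theta_3):R_3\to Z$ consist of the components of $\lambda_3$ of degrees $2$ and $3$.
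For $\zeta\in E^{\otimes j}$, let $\supp\zeta$ be the least subspace $S\le E$ with $\zeta\in S^{\otimes j}$.
It is spanned by the contractions of $\zeta$ with $j-1$ linear functionals, in any $j-1$ positions.
Thus $\supp(\zeta+\zeta')\le\supp\zeta+\supp\zeta'$, with equality if $j\ge2$ and the sum on the right is direct.
Give $(\zeta_2,\zeta_3)\in Z$ the colour
\[
\bigl(\delta_2\bmod5,\ \delta_3\bmod5,\ \tau(\lfloor\delta_2/2\rfloor,\lfloor\delta_3/2\rfloor)\bigr),\qquad\delta_j=\dim\supp\zeta_j.
\]
This colouring is invariant under scalars and under $\Aut(R)$, and $0$ has colour $1$.

\emph{The cover.}
For $c\ge1$ put $W_c=\gamma_{c+4}(R)[R_3,R_3]R_3^p$.
For each colour $c\ge2$ that occurs, let $Q_c$ be the group of Lemma~\ref{lem:gadget} for the set of vectors of colour $c$.
Call a homomorphism $\phi:R_3\to Q_c$ \emph{admissible} if
\[
\pi\phi=\theta,\qquad\epsilon'\phi(W_1)=0,\qquad\epsilon\phi(W_c)=0.
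\]
Since $R_3$ is free, $\epsilon'\phi$ and $\epsilon\phi$ can be any homomorphisms $R_3\to\F_p$ subject to these conditions.
Let $N$ be the intersection of $[R_3,R_3]R_3^{p^3}$ with the kernels of all admissible homomorphisms, for all $c$.
By Lemma~\ref{lem:gadget}(1), $N$ is characteristic in $R$.
So $U=F/N$ is a cover of $G$.

The group $R_3/N$ has exponent dividing $p^3$ and derived length at most $3$, and every element of $R_3\setminus[R_3,R_3]R_3^p$ has order exactly $p^3$ modulo $N$.
By Lemma~\ref{lem:lift} applied to $F/R_3$, an element of order $p^a>1$ modulo $R_3$ has order $p^{a+3}$ modulo $N$.
By Theorem~\ref{thm:covers}(1) with $l=2$, the elements of $U$ of order dividing $p^3$, $p^4$ and $p^5$ therefore form the subgroups $R_3/N$, $R_2/N$ and $L=R/N$ respectively.
It now suffices to show that $L$ satisfies (C1)--(C5).
Conditions (C1) and (C2) are immediate, with $L_0=R_3/N$.
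Also, a tuple in $L$ is independent exactly when it is linearly independent in $E$.

\emph{Reading the colours.}
Let $s_1,\dots,s_{k+4}\in R$ be linearly independent in $E$.
We claim that
\begin{equation}\label{eq:W}
u_i\in W_c\iff i\ge c.
\end{equation}
Clearly $u_i\in W_c$ if $i\ge c$, so we must show that $u_i\notin W_{i+1}$.
Consider the $p$-group
\[
\F_p[y_2,\dots,y_{i+4}]/(y_2^2,\dots,y_{i+4}^2)\rtimes\gen{\sigma_2,\dots,\sigma_{i+4}},
\]
where $\sigma_j$ is multiplication by $1+y_j$.
It has class $i+4$.
The $s_j$ are part of a basis of the pro-$p$ completion of $R$.
So there is a homomorphism from $R$ to this group sending $s_1$ to the identity element of the ring and $s_j$ to $\sigma_j$ for $2\le j\le i+4$.
It maps $R_3$ into the elementary abelian base group, so it kills $W_{i+1}$, whereas $u_i\mapsto y_2\cdots y_{i+4}\ne0$.
This proves \eqref{eq:W}.

Let $g\in R_3$, let $c$ be the colour of $\theta(g)$, and let $i\ge1$.
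We have $u_0,u_i\in R_4\le\ker\theta$ and $u_i\in W_1$, and also $\omega_i(g)\in[R_3,R_3]$.
By Lemma~\ref{lem:gadget}(2), $\omega_i(g)\notin N$ if and only if $c\ge2$ and some admissible $\phi:R_3\to Q_c$ has $\epsilon'\phi(u_0)\ne0$ and $\epsilon\phi(u_i)\ne0$.
By \eqref{eq:W} this happens if and only if $i<c$.
Hence $\chi(gN)$ is the colour of $\theta(g)$.

\emph{The remaining conditions.}
Write $\bar x$ for the image of $x\in R$ in $E$.
By \eqref{eq:lambda}, replacing $g$ by $g*_j(x,y)$ changes only the component $\theta_j(g)$, by adding
\[
\bar x\bar y-\bar y\bar x\quad(j=2),\qquad\bar x\bar y\bar y-2\bar y\bar x\bar y+\bar y\bar y\bar x\quad(j=3).
\]
The support of this tensor lies in $\gen{\bar x,\bar y}$, with equality if $\bar x,\bar y$ are linearly independent.
So $\delta_j$ changes by at most $2$ in absolute value, and it increases by $2$ if and only if $\bar x,\bar y$ are linearly independent modulo $\supp\theta_j(g)$.
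The possible changes are distinct modulo $5$, so this last property is equivalent to $(x,y)$ being $j$-fresh for $g$.
Conditions (C3) and (C5) follow at once.
The hypothesis of (C4) implies that $\bar z,\bar w$ are linearly independent modulo $\supp\theta_j(g)+\gen{\bar x,\bar y}$.
This space contains $\supp\theta_j(g*_i(x,y))$, so (C4) holds as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
By Theorems~\ref{thm:notile} and~\ref{thm:tile}, $\cH_\cT$ is forcible if and only if $\cT$ does not tile $\N^2$.
This proves the first assertion.
Suppose there were a computable bound as in the second assertion, and let $n$ be its value for $\cH_\cT$.
If $\cT$ tiles $\{0,\dots,n^2\}^2$, then by Theorem~\ref{thm:tile} no group of order at most $n$ forces $\cH_\cT$.
Then $\cH_\cT$ is not forcible, and $\cT$ tiles $\N^2$.
So inspecting a single computable square would decide the tiling problem, which is impossible.
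\end{proof}

\section*{AI usage disclosure}

The arguments and text of this paper were produced by an AI model.

\end{document}
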